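\documentclass[letterpaper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\sHL}{\mathrm{sHL}}
\newcommand{\sqW}{\mathrm{sqW}}
\newcommand{\ka}{\varkappa}
\newcommand{\bz}{\mathbf{z}}

\begin{document}
\title{Lengths in Yang-Baxter random fields via a four point relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bufetov, Mucciconi, and Petrov proved that the lengths of the Young diagrams in three Yang-Baxter random fields are distributed as the height functions of three stochastic vertex models with two-sided stationary boundary conditions. We give a short proof of this theorem. A difference operator and one identity between linear fractional functions refine the skew Cauchy identity by length, and the refinement forces the matching. The boundary conditions reduce to the stochasticity of a single row of vertices. The $_4\phi_3$ weights of the third model are nonnegative because they come from powers of one explicit Markov matrix.
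\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

A skew Cauchy identity allows one to grow a random array of Young diagrams in the quadrant, one cell at a time. Sometimes the lengths of these diagrams evolve on their own and form the height function of a stochastic vertex model. The main result of Bufetov, Mucciconi, and Petrov \cite{BMP} establishes this for the three Cauchy identities satisfied by the spin Hall-Littlewood (sHL) and the spin $q$-Whittaker (sqW) functions.

Their proof starts from the fully fused Yang-Baxter equation. Its terms are shown to be nonnegative under nine pairs of specializations, the equation is turned into random local moves, and the infinite sequence of moves is shown to terminate. The random boundary conditions are reached through further fused weights and an analytic continuation, which is supported by summability estimates. We replace these steps by the following observations.
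\begin{itemize}
\item Along an sHL edge the length grows by $0$ or $1$, so the law of this increment is determined by a single expectation. We compute it by commuting a difference operator through the branching and Pieri rules. The weights of the first two vertex models come out of this computation.
\item One-column diagrams show that no other local rule for the lengths is compatible with the Cauchy identity. Thus the matching does not depend on how the rest of a diagram is sampled.
\item On the coordinate axes the field is driven by a stochastic row of vertices, which gives the boundary conditions directly.
\item At a vertex of the third model, each incoming horizontal path acts by the same Markov matrix. This proves nonnegativity with no hypergeometric transformation.
\end{itemize}

From the theory of the sHL and sqW functions we import three facts of Borodin and Wheeler \cite{BW}, stated in Section \ref{sub:known}. They were obtained there by vertex model methods, and they are also the starting point of \cite{BMP}. No lemma of \cite{BMP} is used.

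\subsection{Matching to stochastic vertex models}

Let $\mathcal H^{\mathrm{6V}}$, $\mathcal H^{\mathrm{HS}}$, and $\mathbb H^{\phi}$ be the height functions, normalized to vanish at the origin, of the stochastic six vertex, higher spin six vertex, and $_4\phi_3$ models with $(\alpha,\beta)$-stationary boundary conditions. Let $\mathcal M$ be an independent $q$-Poisson random variable with parameter $\alpha\beta$. Full definitions are in Section \ref{sec:fields}.

\begin{theorem}[Theorem \ref{thm:main} in the text]\label{thm:intro}
Let $\{\lambda^{(x,y)}\}$ be a Yang-Baxter field with $(\alpha,\beta)$-scaled geometric boundary conditions. The following arrays, indexed by $(x,y)\in\mathbb Z_{\ge0}^2$, have the same joint distribution:
\begin{align*}
\{y-\ell(\lambda^{(x,y)})\}&\ \text{ and }\ \{\mathcal H^{\mathrm{6V}}(x,y)-\mathcal M\}&&\text{in the sHL/sHL case};\\
\{y-\ell(\lambda^{(x,y)})\}&\ \text{ and }\ \{\mathcal H^{\mathrm{HS}}(x,y)-\mathcal M\}&&\text{in the sHL/sqW case};\\
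\{\ell(\lambda^{(x,y)})\}&\ \text{ and }\ \{\mathbb H^{\phi}(x,y)+\mathcal M\}&&\text{in the sqW/sqW case}.
\end{align*}
\end{theorem}

These are Theorems 7.12, 7.18, and 7.25 of \cite{BMP} (we follow the numbering of the arXiv version). The second one contains Theorem 1.4 there. We also reprove the existence of the fields. The eigenrelations \cite[Theorems 1.1 and 1.2]{BMP} are proved along the way, the first by a short new argument. We do not revisit the Fredholm determinants of that paper.

\subsection{Earlier work}

For the ordinary Hall-Littlewood processes, the matching along down-right paths is due to Borodin, Bufetov, and Wheeler \cite{BBW}, and a full field was built by Bufetov and Matveev \cite{BM} using a randomized RSK correspondence. One-point matchings were found by comparing moment formulas in \cite{Bor18}, \cite{OP}. Yang-Baxter fields originate in \cite{BP19}. The later treatments \cite{MP}, \cite{Pet26} also proceed by bijectivization of the Yang-Baxter equation.

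Several of our tools have precedents. The linear relation between the values of $q^{\text{height}}$ around a vertex is the four point relation of Borodin and Gorin \cite{BG}; see \cite{Lin} for higher spin. There it is deduced from the vertex weights. We prove it for symmetric functions and deduce the weights from it. Inserting Macdonald operators between the levels of a process is a technique of \cite{BCGS}, and the shuffle product is standard in Macdonald theory \cite{FHHSY}. Our simplest field modifies the construction of Borodin and Ferrari \cite{BF} by sampling the length first. Section \ref{sub:sqW} uses fusion \cite{KRS}, \cite{CP}, and a two-step form of the $_4\phi_3$ weights which goes back to \cite{CMP}. In \cite{CMP} and \cite{BMP} the nonnegativity of these weights is derived from Watson's transformation. We have not seen the factorization \eqref{eq:power} in the literature.

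\subsection{Notation}

Fix $q\in(0,1)$ and $s\in(-1,0)$. We write $(a)_n=\prod_{l<n}(1-aq^l)$, where such products always start at $l=0$, and $\qb nk=(q)_n/((q)_k(q)_{n-k})$, which is zero unless $0\le k\le n$. A Young diagram $\lambda$ has length $\ell(\lambda)$, size $|\lambda|$, columns $\lambda'_r$, and multiplicities $m_r(\lambda)=\lambda'_r-\lambda'_{r+1}$. The $q$-Poisson distribution with parameter $t$ gives mass $(t)_\infty t^m/(q)_m$ to $m\ge0$. For the $q$-binomial, $q$-Vandermonde, and $q$-Gauss sums see \cite[Chapter 1]{GR}.

\subsection{Outline}

Section \ref{sec:functions} recalls the symmetric functions, and Section \ref{sec:fields} states the theorem precisely. The four point relation is proved in Section \ref{sec:operators} and is turned into refined Cauchy identities in Section \ref{sec:refined}. Section \ref{sec:proof} completes the proof.

\section{The sHL and sqW functions}\label{sec:functions}

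In this section we define the functions, list the facts which we import, and record two linear independence statements.

\subsection{One-row partition functions}

A \emph{specialization} $\rho$ is either $\sHL(v)$ with $v\in[0,1)$, or $\sqW(\theta)$ with $\theta\in[-s,-s^{-1}]$. Put $(a,b)=(v,qv)$ or $(a,b)=(s,-\theta)$, respectively, and let
\begin{equation}\label{eq:hB}
h_\rho(z)=\frac{1-bz}{1-az},\qquad B_\rho(j)=\frac1{(q)_j}\prod_{l<j}(aq^l-b).
\end{equation}
The vertex weights $w_\rho(g;j,k)$, where $g,j,k\ge0$, are
\begin{equation*}
\bigl(w_{\sHL(v)}(g;j,k)\bigr)_{j,k=0,1}=\frac1{1-sv}
\begin{pmatrix}1-svq^g&v(1-q^g)\\1-s^2q^g&v-sq^g\end{pmatrix},
\end{equation*}
\begin{equation*}
w_{\sqW(\theta)}(g;j,k)=\theta^k\qb gk\frac{(-s/\theta)_k(-s\theta)_{g-k}}{(s^2)_g}.
\end{equation*}
All other weights are zero. With $j_r=\nu'_r-\lambda'_r$ and $\mathsf c(\lambda)=\prod_{r\ge1}(s^2)_{m_r(\lambda)}/(q)_{m_r(\lambda)}$, set
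\begin{equation}\label{eq:G}
G_{\nu/\lambda}(\rho)=B_\rho(j_1)\prod_{r\ge1}w_\rho\bigl(m_r(\lambda);j_r,j_{r+1}\bigr),\qquad
F_{\nu/\lambda}(\rho)=\frac{\mathsf c(\lambda)}{\mathsf c(\nu)}\,G_{\nu/\lambda}(\rho).
\end{equation}
These are nonnegative, and vanish unless $\lambda\subseteq\nu$. For sHL they also vanish unless $\ell(\nu)-\ell(\lambda)\le1$ and $\nu_2\le\lambda_1$, and for sqW unless $\nu_1\le\lambda_1+1$. In the notation of \cite{BMP}, the pair $(F,G)$ is $(\mathsf F_{\nu/\lambda},\mathsf F^*_{\nu/\lambda})$ or $(\mathbb F_{\nu'/\lambda'},\mathbb F^*_{\nu'/\lambda'})$.

Functions of several specializations are defined by the branching rule
\begin{equation}\label{eq:branching}
F_{\nu/\lambda}(\rho_1,\dots,\rho_n)=\sum_\mu F_{\mu/\lambda}(\rho_1,\dots,\rho_{n-1})\,F_{\nu/\mu}(\rho_n),
\end{equation}
and likewise for $G$. We write $\mathsf F_{\nu/\lambda}(z_1,\dots,z_n)$ when $\rho_k=\sHL(z_k)$ for all $k$, and omit $\lambda$ when it is empty. Note that $\mathsf F_{\nu/\lambda}(0)=\mathbf 1_{\nu=\lambda}$, so a zero variable may be dropped.

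Given $\rho,\rho^*$ and diagrams $\lambda,\mu$, we use the following shorthand throughout the paper:
\begin{equation}\label{eq:cell}
\begin{gathered}
P(\ka)=F_{\lambda/\ka}(\rho)\,G_{\mu/\ka}(\rho^*),\qquad Q(\nu)=F_{\nu/\mu}(\rho)\,G_{\nu/\lambda}(\rho^*),\\
i=\ell(\mu)-\ell(\ka),\quad j=\ell(\lambda)-\ell(\ka),\qquad i'=\ell(\nu)-\ell(\lambda),\quad j'=\ell(\nu)-\ell(\mu).
\end{gathered}
\end{equation}
Thus $i+j'=j+i'$. We also put
\begin{equation*}
\Pi=h_{\rho^*}(u)\ \text{ if }\rho=\sHL(u),\qquad
\Pi=\frac{(-s\xi)_\infty(-s\theta)_\infty}{(s^2)_\infty(\xi\theta)_\infty}\ \text{ if }(\rho,\rho^*)=(\sqW(\xi),\sqW(\theta)).
\end{equation*}

\subsection{Known properties}\label{sub:known}

The following are identities of rational functions of the parameters. They are taken from \cite[(45), Sections 7.3--7.4, and Sections 4--5]{BW}, respectively, which builds on \cite{Bor17}.

\smallskip\noindent\textbf{Symmetrization.} For $n\ge\ell=\ell(\lambda)$ we have
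\begin{equation}\label{eq:sym}
\mathsf F_\lambda(z_1,\dots,z_n)=\frac{(1-q)^n}{(q)_{n-\ell}}\sum_{\sigma\in\mathfrak S_n}\sigma\biggl\{\prod_{k<l}\frac{z_k-qz_l}{z_k-z_l}\prod_{k=1}^{\ell}\frac{z_k(z_k-s)^{\lambda_k-1}}{(1-sz_k)^{\lambda_k}}\biggr\}.
\end{equation}
At $s=0$ this is the Hall-Littlewood polynomial. For $n<\ell$ the function is zero.

\smallskip\noindent\textbf{Skew Cauchy identity.} For $\rho=\sHL(u)$ and either type of $\rho^*$,
\begin{equation}\label{eq:Cauchy}
\sum_\nu Q(\nu)=\Pi\sum_\ka P(\ka).
\end{equation}

\smallskip\noindent\textbf{Fusion.} For every integer $J\ge1$,
\begin{equation}\label{eq:fusion}
\mathsf F_{\nu/\lambda}(s,qs,\dots,q^{J-1}s)=F_{\nu/\lambda}(\sqW(\xi))\big|_{\xi=-sq^J}.
\end{equation}

The sum over $\nu$ in \eqref{eq:Cauchy} is finite if $\rho^*=\sqW(\theta)$. If $\rho^*=\sHL(v)$, only $\nu_1$ is unbounded, and for $\nu_1>\max(\lambda_1,\mu_1)$ the terms form geometric progressions with ratio $\frac{(u-s)(v-s)}{(1-su)(1-sv)}\in(0,1)$. So this sum, with or without a restriction on $\ell(\nu)$, gives the same rational function whether it is evaluated numerically or as a formal power series in $s$ and the spectral parameters.

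We use formal power series in Sections \ref{sec:operators} and \ref{sub:sHL}. All sums there converge, because $G_{\nu/\lambda}$ vanishes at the origin to order at least $|\nu|-|\lambda|$. Iterating \eqref{eq:Cauchy} and taking $\mu=\varnothing$ gives the Pieri rule in the variables $\bz=(z_1,\dots,z_n)$:
\begin{equation}\label{eq:Pieri}
\mathsf F_\lambda(\bz)\prod_{k=1}^nh_{\rho^*}(z_k)=\sum_\nu G_{\nu/\lambda}(\rho^*)\,\mathsf F_\nu(\bz).
\end{equation}

\subsection{Linear independence}

\begin{lemma}\label{lem:indep}
If $\sum_{\ell(\mu)\le n}C_\mu\mathsf F_\mu(\bz)=0$, where the $C_\mu$ are power series in $s$ not depending on $\bz$, then all $C_\mu$ vanish.
\end{lemma}
\begin{proof}
Otherwise, divide by the largest power of $s$ dividing all the $C_\mu$, and set $s=0$. This contradicts the linear independence of the Hall-Littlewood polynomials.
\end{proof}

Call a pair $(i,j)$ \emph{allowed} if $B_{\rho^*}(i)B_\rho(j)\ne0$. By \eqref{eq:G}, only allowed pairs arise from diagrams with $P(\ka)\ne0$.

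\begin{lemma}\label{lem:column}
Let $\Phi$ be a function on allowed pairs such that $\sum_\ka P(\ka)\,\Phi(i,j)=0$ for all $\lambda,\mu$. Then $\Phi=0$.
\end{lemma}
\begin{proof}
Given an allowed pair $(i_0,j_0)$, take the one-column diagrams $\mu=1^{i_0}$ and $\lambda=1^{j_0}$. Then $P(\varnothing)\neq0$, and every other term involves $\Phi(i_0-k,j_0-k)$ with $k\ge1$. The claim follows by induction on $i_0+j_0$.
\end{proof}

\section{Random fields and vertex models}\label{sec:fields}

Here we describe the two sides of the matching. Attach specializations $\rho_y$ to the rows and $\rho^*_x$ to the columns of the quadrant, $x,y\ge1$. The three cases are
\begin{equation*}
(\rho_y,\rho_x^*)=(\sHL(u_y),\sHL(v_x)),\qquad(\sHL(u_y),\sqW(\theta_x)),\qquad(\sqW(\xi_y),\sqW(\theta_x)).
\end{equation*}
Fix $\alpha,\beta\ge0$. We assume that $\alpha\beta$, $\alpha\theta_x$, $\beta\xi_y$, $\xi_y\theta_x$ are less than $1$ whenever these parameters are present, and that $s^2\le q$ in the third case. This includes all parameters admitted in \cite{BMP}.

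\subsection{Boundary conditions}

For $\lambda\subseteq\nu$ and $k=\ell(\nu)-\ell(\lambda)$, put
\begin{equation*}
\omega_\alpha(\nu/\lambda)=\alpha^k(-s)^{|\nu|-|\lambda|-k},\qquad
Z_\rho(\alpha)=\sum_{k\ge0}\alpha^kB_\rho(k)=\frac{(-a\alpha)_\infty}{(-b\alpha)_\infty},
\end{equation*}
and $\omega_\alpha(\nu)=\omega_\alpha(\nu/\varnothing)$.

\begin{definition}\label{def:boundary}
Under the \emph{$(\alpha,\beta)$-scaled geometric boundary conditions}, $\lambda^{(0,0)}$ has the distribution $(\alpha\beta)_\infty\,\mathsf c(\lambda)\,\omega_\alpha(\lambda)\,\omega_\beta(\lambda)$. Given $\lambda^{(0,0)}$, the sequences $\{\lambda^{(x,0)}\}$ and $\{\lambda^{(0,y)}\}$ are independent Markov chains. Their $x$-th and $y$-th steps $\lambda\to\nu$ have the respective probabilities
\begin{equation}\label{eq:axes}
\frac{\omega_\alpha(\nu/\lambda)\,G_{\nu/\lambda}(\rho^*_x)}{Z_{\rho^*_x}(\alpha)},\qquad
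\frac{\omega_\beta(\nu/\lambda)\,G_{\nu/\lambda}(\rho_y)}{Z_{\rho_y}(\beta)}.
\end{equation}
\end{definition}

Lemma \ref{lem:boundary} shows that these weights sum to one.

\begin{remark}
In \cite{BMP} the same boundary conditions are described by an extra row and column, bordered by empty diagrams. These carry the specialization obtained from $(t,qt,\dots,q^{J-1}t)$ by setting $tq^J=-\alpha$ (respectively, $-\beta$) and sending $t\to0$. At this geometric progression a single term of \eqref{eq:sym} survives. It equals
\begin{equation*}
\prod_{k=1}^{\ell(\lambda)}\frac{(tq^{k-1}-tq^J)(tq^{k-1}-s)^{\lambda_k-1}}{(1-stq^{k-1})^{\lambda_k}},
\end{equation*}
and tends to $\omega_\alpha(\lambda)$. In the extra cells $\ka$ is empty, so condition \eqref{eq:balance} below forces the transition probabilities there to be those of Definition \ref{def:boundary}.
\end{remark}

\subsection{Fields}

In the cell $(x,y)$ we use the notation \eqref{eq:cell} with $\rho=\rho_y$, $\rho^*=\rho^*_x$, and
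\begin{equation*}
\begin{pmatrix}\lambda&\nu\\ \ka&\mu\end{pmatrix}=
\begin{pmatrix}\lambda^{(x-1,y)}&\lambda^{(x,y)}\\ \lambda^{(x-1,y-1)}&\lambda^{(x,y-1)}\end{pmatrix}.
\end{equation*}

\begin{definition}\label{def:field}
A Markov kernel $\mathsf U(\ka\to\nu\mid\lambda,\mu)$, defined whenever $P(\ka)>0$, is \emph{balanced} if
\begin{equation}\label{eq:balance}
\Pi\sum_\ka P(\ka)\,\mathsf U(\ka\to\nu\mid\lambda,\mu)=Q(\nu)\qquad\text{for all }\lambda,\mu,\nu.
\end{equation}
It is \emph{length-local} if the law of $(i',j')$ under it depends only on $(i,j)$. A \emph{field} is grown from the boundary conditions by applying a balanced kernel in each cell, with independent randomness.
\end{definition}

The Yang-Baxter fields of \cite[Section 6.3]{BMP} use kernels which move a cross through the columns of a two-row vertex model, by one reversible random move per column. These kernels are balanced and length-local by construction. Indeed, reversibility gives \eqref{eq:balance}. The move in the leftmost column has $(i,j)$ as its only input and returns $(i',j')$, which the later moves do not change.

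In any field, the joint law along a down-right path from $(0,Y)$ to $(X,0)$ is proportional to $\mathsf c(\lambda^{(0,Y)})\,\omega_\beta(\lambda^{(0,Y)})\,\omega_\alpha(\lambda^{(X,0)})$, times a factor $F$ for each vertical edge and a factor $G$ for each horizontal edge. This holds for the path along the axes by Definition \ref{def:boundary}, and by \eqref{eq:balance} it persists when a corner is flipped. In particular, for $\alpha=\beta=0$ the law of $\lambda^{(x,y)}$ is proportional to $F_\nu(\rho_1,\dots,\rho_y)\,G_\nu(\rho_1^*,\dots,\rho^*_x)$.

\subsection{Vertex models}

We define weights $L(i,j;i',j')$, which vanish unless $i+j'=j+i'$. For $\rho=\sHL(u)$ and $(a,b)$ attached to $\rho^*$, the nonzero ones are
\begin{equation}\label{eq:L}
\begin{aligned}
L(i,0;i,0)&=\frac{1-auq^i}{1-bu},&\qquad L(i,0;i+1,1)&=\frac{u(aq^i-b)}{1-bu},\\
L(i,1;i-1,0)&=\frac{1-q^i}{1-bu},&L(i,1;i,1)&=\frac{q^i-bu}{1-bu}.
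\end{aligned}
\end{equation}
These are visibly stochastic on allowed inputs. In the sqW/sqW case, $L=\mathbb L_{\xi,\theta}$ is given by
\begin{multline}\label{eq:L43}
\mathbb L_{\xi,\theta}(i,j;i',j')=\frac1{\Pi\,(s^2)_{i+j'}}\sum_{p=\max(0,j-i)}^{\min(j,j')}\qb i{j-p}\frac{(q)_j(-s\theta)_p}{(q)_p(q)_{j'-p}}\\
\times\prod_{l<i-j+p}(q^p+s\xi q^l)\prod_{l<j'-p}(\xi+sq^{p+l})(\theta+sq^{i+l}).
\end{multline}
This is the $_4\phi_3$ expression of \cite[Section 7.4]{BMP}, written out term by term.

In the associated vertex model, the vertex $(x,y)$ receives $i$ from below and $j$ from the left. It sends $i'$ up and $j'$ to the right with probability $L(i,j;i',j')$, computed with $(\rho_y,\rho^*_x)$. Under the \emph{$(\alpha,\beta)$-stationary boundary conditions}, the inputs of column $x$ and of row $y$ are all independent, with the laws
\begin{equation}\label{eq:inputs}
\alpha^iB_{\rho^*_x}(i)/Z_{\rho^*_x}(\alpha)\qquad\text{and}\qquad\beta^jB_{\rho_y}(j)/Z_{\rho_y}(\beta).
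\end{equation}
These are Bernoulli for sHL and $q$-negative binomial for sqW. Define the height function by $\mathbb H(0,0)=0$ and by the rule that $\mathbb H(x,y)-\mathbb H(x-1,y)$ and $\mathbb H(x,y)-\mathbb H(x,y-1)$ are the numbers sent up and to the right from $(x,y)$. On the axes these numbers are the boundary inputs.

In the third case $\mathbb H=\mathbb H^\phi$. In the first two cases, replace $j$ by $1-j$ on each horizontal edge. Then \eqref{eq:L} becomes the stochastic six vertex or higher spin six vertex model of up-right paths, and $y-\mathbb H(x,y)$ is its centered height function $\mathcal H^{\mathrm{6V}}$ or $\mathcal H^{\mathrm{HS}}$. Thus Theorem \ref{thm:intro} is contained in the following statement.

\begin{theorem}\label{thm:main}
In each of the three cases, the weights $L$ are stochastic on allowed inputs, and balanced length-local kernels exist. For every field grown by such kernels, and so for every Yang-Baxter field,
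\begin{equation*}
\bigl\{\ell(\lambda^{(x,y)})\bigr\}_{x,y\ge0}\stackrel{d}{=}\bigl\{\mathbb H(x,y)+\mathcal M\bigr\}_{x,y\ge0},
\end{equation*}
where $\mathcal M$ is $q$-Poisson with parameter $\alpha\beta$ and is independent of $\mathbb H$.
\end{theorem}

For $\alpha=\beta=0$ and a single point $(x,y)$, the second case is \cite[Theorem 1.4]{BMP}. That statement extends to $q=0$ by continuity.

\section{Difference operators}\label{sec:operators}

In this section we show that $q^{-\ell(\lambda)}$ is the eigenvalue of a difference operator, and commute this operator with branching and Pieri multiplication.

\subsection{Eigenrelations}

For symmetric functions $f$ and $g$ of $m$ and $n$ variables, define the shuffle product
\begin{equation*}
(f*g)(z_1,\dots,z_{m+n})=\sum_{|I|=m}f(z_I)\,g(z_{I^c})\prod_{k\in I,\ l\notin I}\frac{z_k-qz_l}{z_k-z_l}.
\end{equation*}
It is associative, since either bracketing of a triple product is the same sum over splittings of the variables into three blocks. Let $1_n$ be the constant $1$ in $n$ variables. The classical identity \cite[III.(1.4)]{Mac} says that $1_1^{*n}=(q)_n(1-q)^{-n}\,1_n$. Hence $1_m*1_n=\qb{m+n}n1_{m+n}$.

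The Hall-Littlewood difference operators in $n$ variables are
\begin{equation*}
\mathfrak D_rf=\sum_{|I|=r}\ \prod_{k\in I,\ l\notin I}\frac{qz_k-z_l}{z_k-z_l}\cdot f\big|_{z_I=0}=f(\,\cdot\,,0^r)*1_r.
\end{equation*}

\begin{proposition}\label{prop:eigen}
For $n\ge\ell(\lambda)$ we have $\mathfrak D_r\mathsf F_\lambda=\qb{n-\ell(\lambda)}r\mathsf F_\lambda$.
\end{proposition}
\begin{proof}
Let $\ell=\ell(\lambda)$, and indicate the number of variables by a superscript. Formula \eqref{eq:sym} reads $\mathsf F_\lambda^{(n)}=\mathsf F^{(\ell)}_\lambda*1_{n-\ell}$. Since zero variables may be dropped,
\begin{equation*}
\mathfrak D_r\mathsf F^{(n)}_\lambda=\mathsf F_\lambda^{(n-r)}*1_r=\mathsf F_\lambda^{(\ell)}*1_{n-\ell-r}*1_r=\qb{n-\ell}r\mathsf F_\lambda^{(n)}.
\end{equation*}
If $r>n-\ell$, then $\mathsf F_\lambda^{(n-r)}=0$ and both sides vanish.
\end{proof}

This is \cite[Theorem 1.1]{BMP}. The eigenvalue stated there, $e_r(1,q,\dots,q^{n-\ell-1})=q^{r(r-1)/2}\qb{n-\ell}r$, corresponds to including Macdonald's prefactor $q^{r(r-1)/2}$ in $\mathfrak D_r$. We need only $r=1$. The operator $D=q^{-n}(1+(q-1)\mathfrak D_1)$ preserves degrees and satisfies
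\begin{equation}\label{eq:D}
D\mathsf F_\lambda=q^{-\ell(\lambda)}\mathsf F_\lambda,\qquad
Df=q^{-n}f+(1-q^{-1})\sum_{k=1}^nA_k\,f\big|_{z_k=0},\qquad A_k=\prod_{l\ne k}\frac{z_k-z_l/q}{z_k-z_l}.
\end{equation}

\begin{remark}
The sqW eigenrelation is not needed below, but it follows at once by the duality argument of \cite{BMP}, with Lemma \ref{lem:indep} in place of orthogonality. By \eqref{eq:Pieri},
\begin{equation*}
\Omega:=\prod_{k\le n,\ l\le m}\frac{1+z_k\theta_l}{1-sz_k}=\sum_\nu\mathsf F_\nu(\bz)\,\mathbb F^*_{\nu'}(\theta_1,\dots,\theta_m).
\end{equation*}
Consider the differential $\prod_k\frac{w-z_k/q}{w-z_k}\prod_l\frac{1-sw}{1+\theta_lw}\,\frac{dw}w$. Its residues at $0$ and the $z_k$ sum to $D\Omega/\Omega$. Those at the $-1/\theta_l$ and $\infty$ sum to $-\mathfrak E\Omega/\Omega$, where
\begin{equation*}
\mathfrak E=\sum_{l=1}^m\Bigl(1+\frac s{\theta_l}\Bigr)^m\prod_{k\ne l}\frac{\theta_l}{\theta_l-\theta_k}\,T_{q^{-1},\theta_l}+\frac{(-s)^m}{\theta_1\cdots\theta_m}
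\end{equation*}
and $T_{q^{-1},\theta_l}$ replaces $\theta_l$ by $\theta_l/q$. Thus $D\Omega=\mathfrak E\Omega$, and so $\mathfrak E\,\mathbb F^*_{\nu'}=q^{-\ell(\nu)}\mathbb F^*_{\nu'}$.
\end{remark}

\subsection{The four point relation}

Let $h(z)=(1-bz)/(1-az)$, and let $H$ be multiplication by the product of $h$ over all the variables present. Let $S$ map a function of $n+1$ variables to a function of $n$ variables by setting $z_{n+1}=u$.

\begin{lemma}\label{lem:four}
On symmetric functions of $n+1$ variables,
\begin{equation*}
(1-bu)\,SDH=h(u)\bigl[(1-au)\,HSD+(1-bu/q)\,DHS-(1-au/q)\,HDS\bigr].
\end{equation*}
\end{lemma}
\begin{proof}
Put $\chi(z)=(z-u/q)/(z-u)$. Apply each operator to $f$ and divide by $h(z_1)\cdots h(z_n)$. By \eqref{eq:D} we get combinations of the same terms, with the following coefficients. Here $A_k$, $k\le n$, is formed from $z_1,\dots,z_n$, and $A_{n+1}$ from $z_1,\dots,z_n,u$.
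\begin{equation*}
\begin{array}{c|ccc}
&q^{-n}f&(1-q^{-1})A_k\,f|_{z_k=0}&(1-q^{-1})A_{n+1}\,f|_{u=0}\\\hline
SDH/h(u)&\chi(0)&\chi(z_k)/h(z_k)&1/h(u)\\
HSD&\chi(0)&\chi(z_k)&1\\
DHS&1&1/h(z_k)&0\\
HDS&1&1&0
\end{array}
\end{equation*}
For the last column the claim is $(1-bu)/h(u)=1-au$. For the other columns it is the identity
\begin{equation*}
\chi(z)\Bigl(\frac{1-bu}{h(z)}-(1-au)\Bigr)=\frac{1-bu/q}{h(z)}-(1-au/q)
\end{equation*}
at $z=0$ and $z=z_k$. Both of its sides equal $(b-a)(z-u/q)/(1-bz)$.
\end{proof}

\section{Skew Cauchy identities refined by length}\label{sec:refined}

This section is devoted to the following statement.

\begin{proposition}\label{prop:refined}
In each of the three cases the weights $L$ are stochastic on allowed inputs, and for all $\lambda,\mu$, and $N\ge\max(\ell(\lambda),\ell(\mu))$ we have
\begin{equation}\label{eq:refined}
\sum_{\nu\colon\ell(\nu)=N}Q(\nu)=\Pi\sum_\ka P(\ka)\,L\bigl(i,j;N-\ell(\lambda),N-\ell(\mu)\bigr).
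\end{equation}
\end{proposition}

\subsection{The sHL/sHL and sHL/sqW cases}\label{sub:sHL}

Take $h=h_{\rho^*}$ and $n\ge\max(\ell(\lambda),\ell(\mu))$. Apply Lemma \ref{lem:four} to $\mathsf F_\lambda$, and extract the coefficient of $\mathsf F_\mu$ by Lemma \ref{lem:indep}. The operators $S$, $H$, $D$ act by \eqref{eq:branching}, \eqref{eq:Pieri}, \eqref{eq:D}. So in the four terms $D$ contributes $q^{-\ell(\nu)}$, $q^{-\ell(\lambda)}$, $q^{-\ell(\mu)}$, $q^{-\ell(\ka)}$, respectively. After multiplying by $q^{\ell(\mu)}$ we obtain
\begin{equation*}
(1-bu)\sum_\nu q^{-j'}Q(\nu)=\Pi\sum_\ka P(\ka)\bigl[(1-au)q^{i-j}+1-bu/q-(1-au/q)q^i\bigr].
\end{equation*}
Here $j,j'\in\{0,1\}$. Subtract $1-bu$ times \eqref{eq:Cauchy}, and divide by $q^{-1}-1$:
\begin{equation*}
(1-bu)\sum_{\nu\colon j'=1}Q(\nu)=\Pi\sum_\ka P(\ka)\bigl[\mathbf 1_{j=0}\,u(aq^i-b)+\mathbf 1_{j=1}\,(q^i-bu)\bigr].
\end{equation*}
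This is \eqref{eq:refined} for $j'=1$. Subtracting it from \eqref{eq:Cauchy} gives the case $j'=0$, and for all other $j'$ both sides vanish. As noted in Section \ref{sub:known}, these are identities of rational functions, so they hold numerically. \qed

\subsection{The sqW/sqW case}\label{sub:sqW}

By \eqref{eq:G}, exchanging $(\lambda,\xi)$ with $(\mu,\theta)$ multiplies $P$ and $Q$ by the same factor $\mathsf c(\lambda)/\mathsf c(\mu)$. So it suffices to prove Proposition \ref{prop:refined} for the reflected weights. We arrange them into matrices indexed by $i,i'\ge0$,
\begin{equation*}
M_j(i,i')=\Pi\,\mathbb L_{\theta,\xi}(j,i;j',i'),\qquad j'=j+i'-i,
\end{equation*}
whose entries are polynomials in $\xi$. Similarly, let $K_0(u)$ and $K_1(u)$ be the bidiagonal matrices of the sHL/sqW weights \eqref{eq:L}, multiplied by $h_{\rho^*}(u)$:
\begin{align*}
K_0(u)(i,i)&=\frac{1-suq^i}{1-su},&K_0(u)(i,i+1)&=\frac{u(\theta+sq^i)}{1-su},\\
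K_1(u)(i,i-1)&=\frac{1-q^i}{1-su},&K_1(u)(i,i)&=\frac{q^i+u\theta}{1-su}.
\end{align*}

\begin{lemma}\label{lem:word}
If $\xi=-sq^J$, and $\epsilon_1,\dots,\epsilon_J\in\{0,1\}$ sum to $j$, then
\begin{equation*}
M_j=K_{\epsilon_1}(s)\,K_{\epsilon_2}(qs)\cdots K_{\epsilon_J}(q^{J-1}s).
\end{equation*}
\end{lemma}
\begin{proof}
We have $K_0(u)K_1(qu)=K_1(u)K_0(qu)$. Indeed, up to the common denominator, both sides have the entry $qu(\theta+sq^i)(q^i+u\theta)$ at $(i,i+1)$ and the entry $(1-q^i)(1-suq^i)$ at $(i,i-1)$, and their row sums agree. So we may put all the $K_1$'s first. The two resulting blocks are
\begin{align*}
\bigl[K_1(s)\cdots K_1(q^{j-1}s)\bigr](i,p)&=\qb j{i-p}\frac{(q)_i}{(q)_p(s^2)_j}\prod_{l<j-i+p}(q^p+s\theta q^l),\\
\bigl[K_0(t)\cdots K_0(q^{n-1}t)\bigr](p,p+m)&=\frac{(-s\xi)_p}{(st)_{p+m}(q)_m}\prod_{l<m}(\xi+tq^l)(\theta+sq^{p+l}),\qquad\xi=-tq^n.
\end{align*}
Both formulas follow by appending one factor on the right. With $k=i-p$, the induction steps reduce, respectively, to the identities
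\begin{align*}
\qb jk(q^p+s\theta q^j)+\qb j{k-1}q^{j-k}(q^{p+1}+s\theta)&=\qb{j+1}k(q^p+s\theta q^{j-k}),\\
(\xi+tq^{m-1})(1+s\xi q^{p+m})-\xi(1-q^m)(1-stq^{p+m-1})&=q^{m-1}(q\xi+t)(1+s\xi q^p).
\end{align*}
The first one combines the two $q$-Pascal rules. For $t=q^js$ and $n=J-j$, the product of the two blocks is the reflection of \eqref{eq:L43}, multiplied by $\Pi$.
\end{proof}

\noindent\textbf{The identity.} Let $\xi=-sq^J$. Expand $F_{\nu/\mu}(\sqW(\xi))$ into $J$ sHL rows by \eqref{eq:fusion}, and apply the sHL/sqW case of \eqref{eq:refined} to each row, starting from the top one. This gives
\begin{equation*}
\sum_{\nu\colon\ell(\nu)=\ell(\lambda)+i'}Q(\nu)=\sum_{\ka=\ka^0,\ka^1,\dots,\ka^J=\lambda}G_{\mu/\ka}(\rho^*)\prod_{k=1}^J\mathsf F_{\ka^k/\ka^{k-1}}(q^{k-1}s)\cdot\bigl[K_{\epsilon_1}(s)\cdots K_{\epsilon_J}(q^{J-1}s)\bigr](i,i'),
\end{equation*}
where $\epsilon_k=\ell(\ka^k)-\ell(\ka^{k-1})$. By Lemma \ref{lem:word} and \eqref{eq:fusion}, the right-hand side is $\sum_\ka P(\ka)M_j(i,i')$. This sum and the left-hand side are finite sums of polynomials in $\xi$. They agree at infinitely many points, so \eqref{eq:refined} holds for all $\xi$.

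\medskip\noindent\textbf{Stochasticity.} Let $T$ be the following Markov matrix. From $i$, step down to $i-1$ with probability $\tau_i$. Otherwise climb through $i,i+1,\dots$, stopping at level $k$ with probability $\pi_k$. Here
\begin{equation*}
\tau_0=0,\qquad\tau_i=\frac{1-q^i}{1-s^2q^{i-1}}\quad(i\ge1),\qquad\pi_k=\frac{1+s\theta}{1-s^2q^k}.
\end{equation*}
We have $\tau_i\le1$ because $s^2\le q$. We also have $0<1+s\theta\le\pi_k\le1$, because $-s\le\theta<1/\xi\le-1/s$. So $T$ is stochastic, and $T(i,k)=(1-\tau_i)\pi_k\prod_{l=i}^{k-1}(1-\pi_l)$ for $k\ge i$.

We claim that $TK_0(s)=K_1(s)$. The $k$-th row of $(1-s^2)K_0(s)$ has the entries $1-s^2q^k$ and $-(1-\pi_k)(1-s^2q^k)$. Hence in the $i$-th row of $(1-s^2)TK_0(s)$ everything to the right of the diagonal cancels. The two remaining entries are
\begin{equation*}
1-q^i\qquad\text{and}\qquad(1-\tau_i)(1+s\theta)+\tau_is(\theta+sq^{i-1})=q^i+s\theta,
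\end{equation*}
as claimed.

Taking $\epsilon_1=0$ in Lemma \ref{lem:word}, we get $TM_j=M_{j+1}$ for $\xi=-sq^J$ with $J>j$. Each entry of $TM_j$ is a finite sum, so this holds for all $\xi$. Therefore
\begin{equation}\label{eq:power}
M_j=T^jM_0,\qquad M_0(i,i+m)=\frac{(-s\xi)_i}{(s^2)_{i+m}(q)_m}\prod_{l<m}(\xi+sq^l)(\theta+sq^{i+l}).
\end{equation}
The matrix $M_0$ is nonnegative, and by the $q$-Gauss sum each of its rows sums to $\Pi$. Thus $M_j/\Pi$ is stochastic. This completes the proof of Proposition \ref{prop:refined}. \qed

\section{Proof of the matching}\label{sec:proof}

We treat first the coordinate axes, and then the interior of the quadrant.

\subsection{The boundary}

\begin{lemma}\label{lem:boundary}
The weights in Definition \ref{def:boundary} sum to one. The length $\ell(\lambda^{(0,0)})$ is $q$-Poisson with parameter $\alpha\beta$. The increments of the length along the axes have the laws \eqref{eq:inputs}, and are independent of each other and of $\lambda^{(0,0)}$.
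\end{lemma}
\begin{proof}
Summing over the multiplicities by the $q$-binomial theorem, we find
\begin{equation*}
\sum_\lambda t^{\ell(\lambda)}s^{2(|\lambda|-\ell(\lambda))}\mathsf c(\lambda)=\prod_{r\ge1}\frac{(ts^{2r})_\infty}{(ts^{2r-2})_\infty}=\frac1{(t)_\infty}=\sum_{m\ge0}\frac{t^m}{(q)_m}.
\end{equation*}
Comparing the coefficients of $t^m$ gives the claims about $\lambda^{(0,0)}$.

Next, the numbers $(-s)^kw_\rho(g;j,k)$ form a probability distribution in $k$. For sHL this is immediate, and for sqW it is the $q$-Vandermonde sum. By \eqref{eq:G},
\begin{equation*}
\omega_\alpha(\nu/\lambda)\,G_{\nu/\lambda}(\rho)=\alpha^{j_1}B_\rho(j_1)\prod_{r\ge1}(-s)^{j_{r+1}}w_\rho\bigl(m_r(\lambda);j_r,j_{r+1}\bigr).
\end{equation*}
For fixed $\lambda$ and $j_1$, the product is the probability of the trajectory $j_2,j_3,\dots$ of a Markov chain. Beyond column $\lambda_1$ this chain is absorbed at $0$ with a fixed positive probability at each step, so it almost surely defines a Young diagram $\nu$. Hence the sum over $\nu$ with $\ell(\nu)-\ell(\lambda)=j_1$ is $\alpha^{j_1}B_\rho(j_1)$, whatever $\lambda$ is. This proves the remaining claims.
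\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The weights $L$ are stochastic by Proposition \ref{prop:refined}. To construct a kernel, first choose the length of $\nu$ according to $L$, and then choose $\nu$ of that length with probability proportional to $Q(\nu)$:
\begin{equation*}
\mathsf U(\ka\to\nu\mid\lambda,\mu)=L(i,j;i',j')\,\frac{Q(\nu)}{\sum_{\eta\colon\ell(\eta)=\ell(\nu)}Q(\eta)}.
\end{equation*}
If $P(\ka)>0$, then by \eqref{eq:refined} a length for which the denominator vanishes is never chosen. This kernel is length-local, and \eqref{eq:refined} says that it is balanced.

Now take any balanced length-local kernel, and let $\widetilde L(i,j;i',j')$ be its rule for the lengths. Summing \eqref{eq:balance} over all $\nu$ of a given length shows that $\widetilde L$ also satisfies \eqref{eq:refined}. For each fixed $j'$, apply Lemma \ref{lem:column} to
\begin{equation*}
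\Phi(i,j)=(\widetilde L-L)(i,j;i-j+j',j').
\end{equation*}
We get $\widetilde L=L$ on all allowed inputs.

Thus in every cell, conditionally on all the diagrams sampled earlier, the increments $(i',j')$ have the law $L(i,j;\cdot,\cdot)$. By Lemma \ref{lem:boundary}, the increments of $\ell(\lambda^{(x,y)})$ therefore form the vertex model with $(\alpha,\beta)$-stationary boundary conditions, independently of the $q$-Poisson variable $\mathcal M=\ell(\lambda^{(0,0)})$. \qed

\subsection{Column by column kernels}

The proof is complete. We add that the particular column by column construction of \cite{BMP} can also be recovered from Proposition \ref{prop:refined}, together with its nonnegativity and termination.

Write $k_r=\ka'_r$ and $n_r=\nu'_r$. In \eqref{eq:G} replace $B_\rho(j_1)$ by $\prod_rB_\rho(j_r)/B_\rho(j_{r+1})$, keeping only those $j_r$ for which $B_\rho(j_r)\ne0$; no nonzero term is lost. Then
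\begin{equation*}
P(\ka)=\prod_{r\ge1}P_r(k_r,k_{r+1}),\qquad Q(\nu)=\prod_{r\ge1}Q_r(n_r,n_{r+1}),
\end{equation*}
and dropping the first factors gives $P$ and $Q$ for the diagrams with their first columns removed. Put $L_r(k,n)=L(\mu'_r-k,\lambda'_r-k;n-\lambda'_r,n-\mu'_r)$. The Yang-Baxter equation, with the cross normalized to be stochastic, reads
\begin{equation}\label{eq:YBE}
\sum_{k_r}L_r(k_r,n_r)\,P_r(k_r,k_{r+1})=\sum_{n_{r+1}}Q_r(n_r,n_{r+1})\,L_{r+1}(k_{r+1},n_{r+1}).
\end{equation}
To prove it, we may take $r=1$. Multiply by $\Pi\prod_{r\ge2}P_r$ and sum over $k_2,k_3,\dots$. By \eqref{eq:refined}, both sides become $\sum_{\ell(\nu)=n_1}Q(\nu)$. Once $m_1(\lambda)$, $m_1(\mu)$, and $n_1-\mu'_1$ are fixed, the difference of the two sides of \eqref{eq:YBE} depends only on $(\mu'_2-k_2,\lambda'_2-k_2)$. So it vanishes by Lemma \ref{lem:column}.

All terms in \eqref{eq:YBE} are nonnegative. Choose any coupling of its two sides, with forward and backward transition probabilities $p_r$ and $\bar p_r$, and set $\mathsf U=L_1(k_1,n_1)\prod_rp_r$. Since $L(0,0;0,0)=1/\Pi$, telescoping gives $\Pi\,P(\ka)\,\mathsf U=Q(\nu)\prod_r\bar p_r$. The backward moves start at a finite column, so summing over $\ka$ gives \eqref{eq:balance}. Finally, \eqref{eq:refined} implies $\sum_\nu Q(\nu)=\Pi\sum_\ka P(\ka)$. Hence summing \eqref{eq:balance} over $\nu$ shows that $\mathsf U$ has total mass one whenever $P(\ka)>0$. In other words, the forward moves terminate almost surely.

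\end{document}
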